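\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\WW}{\mathbb W}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\oW}{\overline{\mathcal W}{}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
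\newcommand{\vk}{\varkappa}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\Gr}{}}
\newcommand{\tGr}{\widetilde{\Gr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{Line bundles on Coulomb branches via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flavor coweight determines a module over the coordinate ring of a Coulomb
branch. For quiver gauge theories of type $ADE$ or affine $A$, Braverman,
Finkelberg and Nakajima realized this module as the sections of a line bundle on
a Hilbert scheme, a bow variety, or a convolution diagram over a generalized
slice. We give a short proof of all three cases. The module is an integrally
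closed fractional ideal, so it suffices to check that certain explicit sections
have no common zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,\bN)$ be a framed quiver gauge theory. Its Coulomb branch $\cM_C$ is the
spectrum of the convolution algebra $\cA=H^{G_\cO}_*(\cR)$ of the variety of
triples \cite{main}. A flavor coweight $\vk$ gives a twisted variety of triples
$\tilde\cR^\vk$, and hence an $\cA$-module $M_\vk=H^{G_\cO}_*(\tilde\cR^\vk)$.
The main result of Braverman, Finkelberg and Nakajima in \cite{line} is an
isomorphism of $\cA$-modules
\begin{equation}\label{eq:main}
  M_\vk\cong\Gamma(X,\cL_\vk),
\end{equation}
where $\cL_\vk$ is a natural line bundle on a partial resolution
$\pi\colon X\to\cM_C$. The variety $X$ is the Hilbert scheme of points in the
plane, a Cherkis bow variety, or a convolution diagram over a generalized slice
in the affine Grassmannian.

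The proof in \cite{line} determines the pair $(X,\cL_\vk)$ over the general point
of each generalized root hyperplane. It constructs factorization isomorphisms for
$X$ and $\cL_\vk$, and recognizes resolved Kleinian surfaces in the local models,
by an iterated blowup in the case of slices. The modules of sections are then
compared by means of the monopole formula and the results of \cite{ring}. For
slices, an induction on $\vk$ completes the argument.

We prove \eqref{eq:main} in all three cases without any of these steps. Dividing
by a distinguished class turns $M_\vk$ into a fractional ideal of $\cA$. This
ideal has explicit local generators, and is defined by inequalities on
valuations. Since $\pi$ is proper, such an ideal contains all sections of a line
bundle as soon as it generates that line bundle. Thus we do not need to know the
local structure of $X$. We only need the generators to be regular sections without
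a common zero. For Hilbert schemes and bow varieties, a common zero would violate
stability. For slices, it would force a polynomial with simple roots to vanish
twice at the origin.

As in \cite{line}, we take as known the general properties of convolution
algebras \cite{main}, the description of $\cM_C$ itself \cite{slices,NT}, and the
basic geometry of bow varieties and of affine Schubert varieties. These are
recalled where they are needed. No result of \cite{line} or \cite{ring} is used.

Several ingredients come from earlier work. The reduction to codimension one is
that of \cite[Th.~5.26]{main}; its flavored form is used in \cite{line} and by
Weekes \cite{Weekes}. Our distinguished sections on bow varieties and convolution
diagrams are those of \cite{line}, split into elementary factors. For $\vk=0$,
Webster \cite[\S2.2]{Webster} describes abelian Coulomb branches by valuations,
in a variant of Teleman's gluing \cite{Teleman}. For adjoint matter, Gorsky,
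Kivinen and Oblomkov \cite{GKO} describe $M_\vk$ by symbolic powers of an ideal,
and recover $\Hilb^n(\CC^\times\times\CC)$ through Haiman's work.
Lemma~\ref{lem:local}(c) is essentially the rank one case of their description,
and we include a proof. The use of properness goes back to Zariski's theory of
complete ideals \cite[App.~4]{ZS}.

The criterion for \eqref{eq:main} is established in \S\ref{sec:ideal}. It is
applied to Hilbert schemes in \S\ref{sec:hilb} (Theorem~\ref{thm:hilb}), to bow
varieties in \S\ref{sec:bow} (Theorem~\ref{thm:bow}), and to convolution diagrams
in \S\ref{sec:slice} (Theorem~\ref{thm:slice}).

\begin{Remark}\label{rem:proj}
Our isomorphisms respect products. Hence
$\cM_C^\vk:=\Proj\bigoplus_{d\ge0}M_{d\vk}$ is isomorphic to $X$ whenever
$\cL_\vk$ is $\pi$-ample. Since $\cA$ is normal, an isomorphism \eqref{eq:main}
is unique up to a unit of $\cA$.
\end{Remark}

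\subsection*{Notation}
We put $\cO=\CC[[z]]$ and $k_\pm=\max(\pm k,0)$ for $k\in\ZZ$. For rational
functions or sections of line bundles, $f\sim g$ means that, in local
trivializations, $f$ is $g$ times an invertible regular function. Points of
schemes are geometric points.

\section{The modules as fractional ideals}\label{sec:ideal}

\subsection{Recollections}
We assume that the quiver either has no loops or is the Jordan quiver, and that
$G=\prod_i\GL(V_i)$ is nontrivial. Write $\bN=\bigoplus_{e\in E}\bN_e$, with one
summand $\Hom(V_i,V_j)$ for each arrow and one summand $\Hom(\CC,V_i)$ for each
coordinate line of the framing space $W_i$. We record a flavor coweight by its
weights on these summands, $\vk=(m_e)\in\ZZ^E$, so that
\[
 \tilde\cR^\vk=\{(gG_\cO,x)\mid x\in\bN_\cO\cap gz^\vk\bN_\cO\}.
\]
Adding to $\vk$ the weights of a central coweight of $G$ does not change this
space. In particular, all the flavor groups of \cite{line} are covered.

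Let $T\subset G$ be the diagonal torus, $\WW$ the Weyl group, and
$S=\CC[\ft]=\CC[w_{i,k}]$. Let $\varepsilon_{i,k}$ be the standard basis of
coweights of $T$. The letter $\chi$ runs over the $T$-weights of $\bN$, counted
with multiplicity and viewed as elements of $S$. If $\chi$ occurs in $\bN_e$, we
put $m_\chi=m_e$. For $\nu=(\gamma,\vk)$, with $\gamma$ a coweight of $T$, we put
$\chi(\nu)=\langle\chi,\gamma\rangle+m_\chi$. Let $\eu_e\in S^\WW$ be the product
of the weights of $\bN_e$.

Throughout, $\fp$ is a height one prime of $S$. For a module or scheme over
$S^\WW$, a subscript $\fp$ denotes base change to $S_\fp$.

We use the following results of \cite{main}, applied to
$G\times(\CC^\times)^E$ with the flavor equivariant parameters set to zero. See
\cite[\S3(ix)]{main} and \cite[\S2]{Weekes} for this specialization.
\begin{enumerate}
\item[(R1)] The algebra $\bigoplus_\vk M_\vk$ is commutative, each $M_\vk$ is
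  free over $S^\WW$, and $\cA=M_0$ is a normal domain of dimension $2\dim T$. In
  particular $\varpi\colon\cM_C\to\ft/\WW$ is flat and surjective
  \cite[\S\S5, 6]{main}.
\item[(R2)] The fundamental classes $r^\nu\in S\otimes_{S^\WW}M_\vk$ of the
  fibers over the points $\nu=(\gamma,\vk)$ are permuted by $\WW$, and satisfy
  \cite[Th.~4.1, Lem.~5.10]{main}
  \[
    r^\nu r^{\nu'}=r^{\nu+\nu'}\prod_\chi
    \chi^{\chi(\nu)_-+\chi(\nu')_--\chi(\nu+\nu')_-}.
  \]
  If $G=T$, they form a basis over $S$.
\item[(R3)] Let $G'\supset T$ be the Levi subgroup whose roots lie in $\fp$, and
  let $\bN'\subset\bN$ be the sum of the weight spaces with weights in $\fp$. The
  algebras $\bigoplus_\vk(M_\vk)_\fp$ for $(G,\bN)$ and $(G',\bN')$ are
  isomorphic under
  $r^\nu\mapsto r^\nu\prod_{\chi\notin\fp}\chi^{\chi(\nu)_-}$. This is the
  localization theorem \cite[\S5]{main}.
\item[(R4)] The module $M_\vk$ is filtered by the dominant coweights $\gamma$,
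  with graded pieces $S^{\WW_\gamma}[\cR_\nu]$, $\nu=(\gamma,\vk)$. In the
  associated graded algebra, $f[\cR_\nu]\cdot f'[\cR_{\nu'}]=ff'[\cR_{\nu+\nu'}]$
  if $\chi(\nu)\chi(\nu')\ge0$ for all $\chi$. For minuscule or central $\gamma$,
  the class $f[\cR_\nu]$ is represented by
  $\pm\sum_{w\in\WW/\WW_\gamma}w(fr^\nu/\Delta_\gamma)\in M_\vk$, where
  $\Delta_\gamma$ is the product of the roots positive on $\gamma$
  \cite[\S6(i), (ii)]{main}.
\end{enumerate}
The last statement is needed only for the Jordan quiver in semisimple rank one.

\subsection{Local generators}
Put $u^\gamma=r^{(\gamma,0)}/\prod_\chi\chi^{\langle\chi,\gamma\rangle_-}$ and
$u_{i,k}=u^{\varepsilon_{i,k}}$. Write $r^\vk=r^{(0,\vk)}\in M_\vk$. By (R2) we
have $u^\gamma u^{\gamma'}=u^{\gamma+\gamma'}$ and
\begin{equation}\label{eq:rho}
  r^{(\gamma,\vk)}=\rho_\gamma\,r^\vk,\qquad
  \rho_\gamma=u^\gamma\prod_\chi
  \chi^{(m_\chi+\langle\chi,\gamma\rangle)_--(m_\chi)_-}.
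\end{equation}
Zero weights have exponent $0$ in these products and are omitted. By (R3),
$\CC(\ft)\otimes_{S^\WW}M_\vk$ is therefore free on $r^\vk$ over
$\CC(\ft)\otimes_{S^\WW}\cA=\CC(\ft)[u^{\pm1}]$. Let $K$ be the fraction field of
the latter ring. Then $K^\WW$ is the function field of $\cM_C$, and
\[
  M_\vk=I\,r^\vk\quad\text{for a unique $\cA$-submodule $I=I_\vk\subset K^\WW$.}
\]
If $\fp$ contains no root, then each $\bN_e$ has at most one nonzero weight in
$\fp$. We denote it by $\chi_e$, and write $E_\fp$ for the set of $e$ for which it
exists.

\begin{Lemma}\label{lem:local}
\textup{(a)} If $\fp$ contains no root, then
$I_\fp=\bigoplus_\gamma S_\fp\,\rho_\gamma$.

\textup{(b)} If $\fp$ contains a root and the quiver has no loops, then
$I_\fp=\cA_\fp$.

\textup{(c)} For the Jordan quiver, let $\fp=(w_1-w_2)$, let $\tau=(12)\in\WW$,
and let $m$ be the weight of $\vk$ on the loop. Then
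\[
 \cA_\fp=S_\fp\cdot S[u^{\pm1}]^\tau,\qquad
 I_\fp=\sum_{j=0}^{|m|}\cA_\fp\,\xi^j,\qquad
 \text{where }\xi=\frac{u_1-u_2}{w_1-w_2}.
\]
\end{Lemma}

\begin{proof}
The isomorphism (R3) preserves $u^\gamma$ and multiplies $r^\vk$ by a unit of
$S_\fp$. So we may replace $(G,\bN)$ by $(G',\bN')$. In (a) we have $G'=T$, and in
(b) we have $\bN'=0$, which proves these two assertions.

In (c), $G'$ is the product of $\GL(2)$ and a torus, and the nonzero weights of
$\bN'$ are $\pm h$, where $h=w_1-w_2$. The flavor coweight is the integer $m$.
Write $m=\epsilon|m|$ with $\epsilon=\pm1$. For $f\in S$, (R4) and \eqref{eq:rho}
give
\begin{equation}\label{eq:minuscule}
 f[\cR_{(\varepsilon_1,0)}]=\pm\bigl(fu_1+\tau(f)u_2\bigr),\qquad
 f[\cR_{(\varepsilon_1,\epsilon)}]=\pm\frac{fu_1-\tau(f)u_2}{h}\,r^\epsilon.
\end{equation}
We now argue as in \cite[Prop.~6.8]{main}. A central coweight $\gamma$ contributes
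the unit $u^\gamma$. Modulo these, a dominant coweight is $d\varepsilon_1$ with
$d\ge0$, and
\[
 (d\varepsilon_1,m)=j\,(\varepsilon_1,\epsilon)+(|m|-j)\,(0,\epsilon)
   +(d-j)\,(\varepsilon_1,0),\qquad j=\min(d,|m|).
\]
At most one of the last two terms is present, and no weight has opposite signs on
the terms that are present. We apply (R4) and induction on $d$. For $m=0$ we see
that $\cA$ is generated by $S^\tau$, the central $u^\gamma$ and the first family
in \eqref{eq:minuscule}, so $\cA=S[u^{\pm1}]^\tau$. In general $M_m$ is spanned
over $\cA$ by products of $|m|$ factors, each equal to $r^\epsilon$ or to a member
of the second family. Since $S=S^\tau\oplus hS^\tau$, it suffices to take $f=1,h$
in that family, which gives $\xi r^\epsilon$ and $(u_1+u_2)r^\epsilon$. Hence
$I=(\cA+\cA\xi)^{|m|}$.
\end{proof}

\begin{Lemma}\label{lem:closed}
Let $f\in K^\WW$. If $f\in IR$ for every valuation ring $R$ of $K$ containing
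$\cA_\fp$, then $f\in I_\fp$.
\end{Lemma}

\begin{proof}
We follow the cases of Lemma~\ref{lem:local}.

(a) The normal ring $\CC(\ft)[u^{\pm1}]$ contains $\cA_\fp$ and $I$, so it
contains $f$. Each subset $J\subset E_\fp$ defines a valuation on this ring by
\[
  v_J\Bigl(\sum_\gamma f_\gamma u^\gamma\Bigr)=\min_\gamma
  \Bigl(\operatorname{ord}_\fp f_\gamma
  +\sum_{e\in J}\langle\chi_e,\gamma\rangle\Bigr).
\]
For any integers $k_e$ we have $\sum_e(k_e)_-=\max_J(-\sum_{e\in J}k_e)$. So by
\eqref{eq:rho}, $I_\fp$ is defined inside $\CC(\ft)[u^{\pm1}]$ by the inequalities
\[
  v_J\ge-\sum_{e\in J}m_e-\sum_{e\in E_\fp}(m_e)_-\qquad(J\subset E_\fp).
\]
The case $\vk=0$ shows that $v_J\ge0$ on $\cA_\fp$. Hence $f$ satisfies these
inequalities.

(b) The hypothesis says that $f$ is integral over $\cA_\fp$. By faithful flatness
it is integral over the localization of $\cA$ at $\fp\cap S^\WW$, which is normal.

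(c) The regular ring $P=S_\fp[u^{\pm1}]$ contains $\cA_\fp$, and $h^{|m|}I$ lies
in the $|m|$-th power of its ideal $\mathfrak a=(h,u_1-u_2)$. As $P$ is normal,
$h^{|m|}f\in P$. The $\mathfrak a$-adic order is a valuation, because
$\operatorname{gr}_{\mathfrak a}P$ is a polynomial ring over a domain. Hence
$h^{|m|}f\in\mathfrak a^{|m|}$, that is, $f=\sum_{j=0}^{|m|}f_j\xi^j$ with
$f_j\in P$. Both $f$ and $\xi$ are fixed by $\tau$. After averaging we have
$f_j\in P^\tau\subset\cA_\fp$.
\end{proof}

\subsection{A criterion}
Call a proper birational morphism $\pi\colon X\to\cM_C$ \emph{admissible} if $X$
is an integral variety satisfying Serre's condition $S_2$, and the image in
$\ft/\WW$ of every prime divisor of $X$ has codimension at most one. Each $X_\fp$
is then integral with function field $K$.

\begin{Proposition}\label{prop:criterion}
Let $\pi$ be admissible, and let $\sigma$ be a nonzero section of a line bundle
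$\cL$ on $X$. Assume that for every $\fp$
\begin{equation}\label{eq:gen}
  \text{the elements of $I_\fp\,\sigma$ are regular on $X_\fp$ and have no common
  zero.}
\end{equation}
Then $fr^\vk\mapsto f\sigma$ is an isomorphism $M_\vk\to\Gamma(X,\cL)$.
\end{Proposition}

\begin{proof}
The flat morphisms $X_\fp\to X$ cover all points of codimension one. So the
elements of $I\sigma$ are regular in codimension one, and hence everywhere.

Conversely, let $f\sigma\in\Gamma(X,\cL)$ with $f\in K^\WW$. By properness, a
valuation ring $R\supset\cA_\fp$ of $K$ dominates a local ring $R_0$ of $X_\fp$.
By \eqref{eq:gen} we have $f\in IR_0\subset IR$. Lemma~\ref{lem:closed} gives
$f\in I_\fp$ for all $\fp$. Since $I$ is free over $S^\WW$, we have
$\bigcap_\fp I_\fp=S\otimes_{S^\WW}I$. Taking $\WW$-invariants, we get $f\in I$.
\end{proof}

Call $\fp$ \emph{unflavored} if $m_\chi=0$ for all nonzero weights $\chi\in\fp$.
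Then $I_\fp=\cA_\fp$ by Lemma~\ref{lem:local}, and \eqref{eq:gen} just says that
$\sigma\sim1$ on $X_\fp$.

In \S\S\ref{sec:bow},~\ref{sec:slice} the section $\sigma$ comes from
factorizations $\eu_e=p_eq_e$, where $p_e$ and $q_e$ are sections of mutually dual
line bundles. We then put
\begin{equation}\label{eq:sigma}
  [k]_e=p_e^{k_+}q_e^{k_-},\qquad\sigma_\vk=\prod_{e\in E}[m_e]_e.
\end{equation}
By (R2), the $\sigma_\vk$ multiply by the same rule as the $r^\vk$. So the maps
$fr^\vk\mapsto f\sigma_\vk$ automatically respect products.

\begin{Lemma}\label{lem:monomial}
Suppose that $\fp$ contains no root. On an integral scheme dominating $X_\fp$,
suppose that we have regular sections $p_e,q_e$ \textup($e\in E_\fp$\textup) of
line bundles with
\begin{equation}\label{eq:three}
  p_eq_e\sim\chi_e,\qquad
  \sigma\sim\prod_{e\in E_\fp}[m_e]_e,\qquad
  u^\gamma\sim\prod_{e\in E_\fp}p_e^{\langle\chi_e,\gamma\rangle}
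  \quad\text{for all $\gamma$}.
\end{equation}
Then
$\rho_\gamma\sigma\sim\prod_{e\in E_\fp}[m_e+\langle\chi_e,\gamma\rangle]_e$; in
particular these sections are regular. They have no common zero if all the
$\chi_e$ are equal and, at every point $x$,
\begin{equation}\label{eq:order}
  p_e(x)=q_{e'}(x)=0\ \Longrightarrow\ m_e\le m_{e'}\qquad(e,e'\in E_\fp).
\end{equation}
\end{Lemma}

\begin{proof}
The formula follows from \eqref{eq:rho} and $[k]_e\sim p_e^k\chi_e^{k_-}$. Given
$x$, condition \eqref{eq:order} provides an integer $j$ such that $m_e+j\le0$
whenever $p_e(x)=0$, and $m_e+j\ge0$ whenever $q_e(x)=0$. If
$\langle\chi_e,\gamma\rangle=j$, then $\rho_\gamma\sigma$ does not vanish at $x$.
\end{proof}

\section{The Hilbert scheme of points}\label{sec:hilb}

\subsection{Two colliding eigenvalues}
Consider the Jordan quiver with $\dim V=n$ and any framing. Let $\fp=(w_1-w_2)$,
and let $\xi$ be as in Lemma~\ref{lem:local}(c).

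\begin{Lemma}\label{lem:cyclic}
Let $\cV$ be a vector bundle of rank $n$ on an integral scheme dominating
$\Spec\cA_\fp$. Let $B,U$ be commuting endomorphisms of $\cV$ whose joint
eigenvalues at the generic point are the $(w_k,u_k)$. Let $a$ be a section that
generates every fiber under $B$ and $U$, and put
$\omega=a\wedge Ba\wedge\dots\wedge B^{n-1}a$. Then, for $l\ge0$, the sections
$\xi^j\omega^l$ \textup($0\le j\le l$\textup) of $(\det\cV)^l$ are regular and
have no common zero.
\end{Lemma}

\begin{proof}
It suffices to treat $l=1$. All differences of eigenvalues of $B$ other than
$\pm(w_1-w_2)$ are invertible. So $\cV$ is the sum of a rank two bundle $\cV'$,
belonging to $w_1,w_2$, and of $n-2$ eigenline bundles. Each summand is generated
by the corresponding component of $a$. Thus $\omega\sim a'\wedge Ba'$, where $a'$
is the component in $\cV'$. Diagonalizing at the generic point, we find
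$\xi\,a'\wedge Ba'=a'\wedge Ua'$, which is regular. At a common zero of
$a'\wedge Ba'$ and $a'\wedge Ua'$, the span of $a'$ would be stable under $B$ and
$U$, and $a'$ would not generate $\cV'$.
\end{proof}

\subsection{Powers of the determinant bundle}
Let $\bN=V\oplus\mathfrak{gl}(V)$. By \cite[Prop.~3.24]{slices} we have
$\cM_C=\Sym^n\BA^2$, and the coordinates $(x_k,y_k)$ of the $n$ points can be
chosen so that $u_k=x_k$ and $w_k=x_ky_k$. Let $\cV$ be the tautological bundle on
$X=\Hilb^n(\BA^2)$. Write $M_l$ for the module attached to the coweight $l$ of the
flavor group $\CC^\times$ that dilates $\bN$.

\begin{Theorem}\label{thm:hilb}
For $l\ge0$ there are isomorphisms of $\cA$-modules
$M_l\cong\Gamma(\Hilb^n(\BA^2),(\det\cV)^l)$, compatible with products.
\end{Theorem}

\begin{proof}
The variety $X$ is smooth and irreducible. For $n\ge2$, the Hilbert--Chow morphism
has a single exceptional divisor, which dominates the diagonal \cite{Fogarty}.
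Since $\varpi$ is flat, $\pi$ is admissible.

Subtracting a central coweight, we may assume that $\vk$ has weight $0$ on $V$ and
$l$ on $\mathfrak{gl}(V)$. Let $B,U$ be the multiplications by $xy$ and $x$ on
$\cV$, let $a=1$, and take $\sigma=\omega^l$. If $\fp$ contains no root, it is
unflavored, and $\omega\sim1$ because the function $xy$ separates the $n$ points.
If $\fp$ contains a root, we may assume $\fp=(w_1-w_2)$. Then $B$, and hence $U$,
is invertible on $X_\fp$. So $y$ acts by $BU^{-1}$, and $a$ generates the fibers
under $B$ and $U$. Now \eqref{eq:gen} follows from Lemmas~\ref{lem:local}(c)
and~\ref{lem:cyclic}, and Proposition~\ref{prop:criterion} applies. Products are
respected because $r^l=(r^1)^l$.
\end{proof}

Here $\cA^\times=\CC^\times$, so each isomorphism is unique up to a scalar.

\section{Bow varieties}\label{sec:bow}

\subsection{Bow data and stability}
Consider the cyclic quiver with vertices $i\in\ZZ/n$, $n\ge1$, and dimension
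vectors $(\bv_i)$, $(\bw_i)$. The set $E$ consists of the arrows $i\to i+1$ and
the pairs $(\alpha,i)$ with $1\le\alpha\le\bw_i$. Following \cite[\S\S2.2,
6.1]{NT}, take spaces $V_i^0,\dots,V_i^{\bw_i}$ of dimension $\bv_i$. \emph{Bow
data} consist of an endomorphism $B$ of each space and of maps
\begin{gather*}
 C_{\alpha,i}\colon V_i^{\alpha-1}\to V_i^\alpha,\qquad
 D_{\alpha,i}\colon V_i^\alpha\to V_i^{\alpha-1},\\
 A_i\colon V_i^{\bw_i}\to V_{i+1}^0,\qquad
 a_i\colon\CC\to V_i^0,\qquad b_i\colon V_i^{\bw_i}\to\CC
\end{gather*}
satisfying
\begin{equation}\label{eq:bow}
 D_{\alpha,i}C_{\alpha,i}=-B,\qquad C_{\alpha,i}D_{\alpha,i}=-B,\qquad
 BA_i-A_iB+a_{i+1}b_i=0.
\end{equation}
One also requires that no nonzero $B$-stable subspace lie in
$\Ker A_i\cap\Ker b_i$ (S1), and that no proper $B$-stable subspace contain
$\Ima A_i+\Ima a_{i+1}$ (S2).

There is a natural isomorphism $\det V_i^{\bw_i}\cong\det V_{i+1}^0$
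\cite{Takayama}, which we recall, dropping subscripts. If $x\in\Ker A$ and a linear
form $\eta$ kills $\Ima A$, then $\eta(a)b(x)=0$ by \eqref{eq:bow}. So either $b$
kills $\Ker A$, which is then $B$-stable, or $a$ lies in $\Ima A$, which is then
$B$-stable. By (S1) and (S2), $A$ is injective or surjective. If it is injective,
(S2) shows that the spaces $\Ima A+\langle a,\dots,B^{j-1}a\rangle$ grow strictly
with $j$ until they fill $V^0_{i+1}$. The isomorphism is then the determinant of
$(A,a,Ba,\dots,B^{\bv_{i+1}-\bv_i-1}a)$. The surjective case is dual.

For $\vk=(m_e)$, define equivariant line bundles on the space of bow data by
\[
 \cE_{\alpha,i}=\det V_i^\alpha\otimes(\det V_i^{\alpha-1})^{-1},\qquad
 \cE_{i\to i+1}=\det V_{i+1}^0\cong\det V_i^{\bw_i},\qquad
 \cL_\vk=\bigotimes_e\cE_e^{m_e}.
\]
The bow variety $X=\cM_\vk$ is the GIT quotient by $\prod\GL(V_i^\alpha)$ with
respect to $\cL_\vk$. Stabilizers are open subsets of affine spaces, hence
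connected, so $\cL_\vk$ itself descends to an ample line bundle on $X$. Put
$\vk_*=\sum_im_{i\to i+1}$. The parameters $(\vk_*,\vk_{\alpha,i})$ of \cite{line}
correspond to $m_{\alpha,i}=-\vk_{\alpha,i}$, $m_{n-1\to0}=\vk_*$, and $m_e=0$ for
the other arrows.

The eigenvalues of $B$ on $V_i^\alpha$ do not depend on $\alpha$; call them
$w_{i,k}$. Where they are distinct for each $i$, we use eigenbases. The maps
$C,D$ are then diagonal. Let $c_{i,k}$ be the $k$-th diagonal entry of
$C_{\bw_i,i}\cdots C_{1,i}$. The last equation of \eqref{eq:bow} becomes
\begin{equation}\label{eq:entries}
  (w_{i,k}-w_{i+1,l})\,(A_i)_{lk}=a_{i+1,l}\,b_{i,k}.
\end{equation}
We use the following results of Nakajima and Takayama.
\begin{enumerate}
\item[(B1)] There is an isomorphism $\cM_0\cong\cM_C$ over $\ft/\WW$
  \cite[\S6.8, Th.~6.18]{NT}. Under it $u_k=\pm A_{kk}c_k$ if $n=1$, and
  \[
   u_{i,k}=\pm\,b_{i,k}\,c_{i,k}\,a_{i,k}\,
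   \frac{\prod_{l\ne k}(w_{i,k}-w_{i,l})}{\prod_l(w_{i+1,l}-w_{i,k})}
   \qquad\text{if $n\ge2$}.
  \]
\item[(B2)] The variety $X$ is normal, $\pi\colon X\to\cM_0$ is projective and
  birational, and all fibers of $\varpi\pi$ have the same dimension
  \cite[\S4, Prop.~6.13, Th.~6.15]{NT}. Hence $\pi$ is admissible.
\item[(B3)] For a graded space of dimension $(d_i^\alpha)$, put
  \[
   \vartheta=\sum_{\alpha,i}m_{\alpha,i}(d_i^\alpha-d_i^{\alpha-1})
   +\sum_im_{i\to i+1}\,d_{i+1}^0.
  \]
  Let $V'$ be a graded subspace of semistable bow data $V$, stable under
  $A,B,C,D$. If $b(V')=0$ and the $A_i$ are bijective on $V'$, then
  $\vartheta(V')\ge0$. If $\Ima a\subset V'$ and the $A_i$ are bijective on
  $V/V'$, then $\vartheta(V/V')\le0$. This is the numerical criterion
  \cite[\S2.4]{NT}.
\end{enumerate}

\subsection{Sections}
Choose a reduced irreducible component $Z$ of the space of semistable bow data
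with ordered eigenvalues which dominates $X\times_{\ft/\WW}\ft$. It is closed and
invariant, so $X\times_{\ft/\WW}\ft$ is its good quotient. Therefore
\eqref{eq:gen} may be checked on $Z_\fp:=Z\times_\ft\Spec S_\fp$.

Define sections $p_e$ of $\cE_e$ and $q_e$ of $\cE_e^{-1}$ by
\begin{align*}
 p_{\alpha,i}&=\det C_{\alpha,i},&
 p_{i\to i+1}&=a_{i+1}\wedge Ba_{i+1}\wedge\dots\wedge B^{\bv_{i+1}-1}a_{i+1},\\
 q_{\alpha,i}&=\pm\det D_{\alpha,i},&
 q_{i\to i+1}&=\pm\,b_i\wedge b_iB\wedge\dots\wedge b_iB^{\bv_i-1}.
\end{align*}
With suitable signs, $p_eq_e=\eu_e$ on $Z$. For $e=(\alpha,i)$ this is clear from
\eqref{eq:bow}. For an arrow we compute at the generic point. If $n=1$, both sides
vanish, since $a_kb_k=0$ by \eqref{eq:entries}. If $n\ge2$, substitute
\eqref{eq:entries} into the isomorphism of determinants. The assertion becomes the
Cauchy--Vandermonde formula
\[
 \det\bigl((x_l-y_k)^{-1}\bigm|1,x_l,\dots,x_l^{d-d'-1}\bigr)
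 =\pm\frac{\prod_{l<l'}(x_l-x_{l'})\prod_{k<k'}(y_k-y_{k'})}
          {\prod_{l,k}(x_l-y_k)},
\]
where $1\le l\le d$, $1\le k\le d'$ and $d'\le d$. We define $\sigma_\vk$ by
\eqref{eq:sigma}.

\begin{Theorem}\label{thm:bow}
For every $\vk\in\ZZ^E$, the map $fr^\vk\mapsto f\sigma_\vk$ is an isomorphism of
$\cA$-modules $M_\vk\to\Gamma(\cM_\vk,\cL_\vk)$. In particular
$\cM_C^\vk\cong\cM_\vk$.
\end{Theorem}

\begin{proof}
We verify \eqref{eq:gen} on $Z_\fp$. Suppose first that $\fp$ contains no root, so
that eigenbases exist locally. We begin with \eqref{eq:three}. If
$w_{i,k}\in\fp$, then $c_{i,k}\sim\prod_\alpha p_{\alpha,i}$; otherwise
$c_{i,k}\sim1$.

Let $n\ge2$ and $e=(i\to i+1)$. We have
$\prod_la_{i+1,l}\prod_kb_{i,k}\sim p_eq_e=\eu_e$. If $e\notin E_\fp$, all these
factors are invertible. If $\chi_e=w_{i+1,l}-w_{i,k}\in\fp$, we substitute
\eqref{eq:entries} and cancel $\chi_e$. This shows that $(A_i)_{lk}$ and all
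factors other than $a_{i+1,l}$, $b_{i,k}$ are invertible. So $a_{i+1,l}\sim p_e$
and $b_{i,k}/\chi_e\sim p_e^{-1}$. Now (B1) gives \eqref{eq:three}.

Let $n=1$. By \eqref{eq:entries} we have $a_kb_k=0$, and $A_{lk}$ is a multiple of
$a_lb_k$ for $l\ne k$. So $A$ is triangular in a suitable order. As $A$ is
invertible, $A_{kk}\sim1$, and $u_k\sim c_k$. If $a_k$ vanishes at a point, apply
(B3) to the sum of the eigenlines other than the $k$-th ones; this gives
$\vk_*\le0$. If $b_k$ vanishes, apply it to the sum of the $k$-th eigenlines; this
gives $\vk_*\ge0$. Hence the factor of $\sigma_\vk$ belonging to the loop is
invertible, and \eqref{eq:three} holds again. In all cases $\sigma_\vk\ne0$.

By Lemma~\ref{lem:monomial}, the sections $\rho_\gamma\sigma_\vk$ are regular, and
they have no common zero if $|E_\fp|\le1$. Two cases remain.

(a) Let $\fp=(w_{i,k})$. We check \eqref{eq:order}. Suppose that $p_{\alpha,i}$ and
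$q_{\beta,i}$ vanish at a point, that is, $C_{\alpha,i}$ and $D_{\beta,i}$ vanish
on the $k$-th eigenlines. If $\beta<\alpha$, the $k$-th eigenlines of
$V_i^\beta,\dots,V_i^{\alpha-1}$ form a subspace as in (B3), with
$\vartheta=m_{\beta,i}-m_{\alpha,i}$. If $\alpha<\beta$, those of
$V_i^\alpha,\dots,V_i^{\beta-1}$ form a quotient as in (B3), with
$\vartheta=m_{\alpha,i}-m_{\beta,i}$. Either way $m_{\alpha,i}\le m_{\beta,i}$.

(b) Let $n=2$ and $\fp=(w_{0,k}-w_{1,l})$. Then $E_\fp$ consists of the two arrows
$e,e'$, and $\chi_{e'}=-\chi_e$. So the sections $\rho_\gamma\sigma_\vk$ include
$[\vk_*]_e$ and $[\vk_*]_{e'}$, up to units. If $\vk_*=0$, these equal $1$. If
$\vk_*>0$, a common zero has $a_{0,k}=a_{1,l}=0$. By \eqref{eq:entries}, the
eigenlines belonging to $w_{0,k}$ and $w_{1,l}$ then form a quotient as in (B3)
with $\vartheta=\vk_*>0$, which is impossible. If $\vk_*<0$, a common zero has
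$b_{0,k}=b_{1,l}=0$, and the same eigenlines form a subspace violating (B3).

Finally suppose that $\fp$ contains a root. If $n\ge2$ or $\vk_*=0$, then $\fp$ is
unflavored, and $\sigma_\vk\sim1$ because $p_eq_e=\eu_e$. Let $n=1$ and $\vk_*>0$.
We saw that all $a_k$ are nonzero at the generic point of $Z$, so $b=0$ on $Z$.
Hence $U=AC_\bw\cdots C_1$ commutes with $B$. On $Z_\fp$ the maps $B,C,D,U$ are
invertible. At any point, take the subspace generated by $a$ under $B$ and $U$,
and transport it to all $V^\alpha$ by the maps $C$. If its codimension is $d$,
then (B3) gives $d\vk_*\le0$, so $d=0$. Thus Lemma~\ref{lem:cyclic} applies to
$(V^0,B,\pm U,a)$. Since $\sigma_\vk\sim\omega^{\vk_*}$,
Lemma~\ref{lem:local}(c) gives \eqref{eq:gen}. If $\vk_*<0$, then $a=0$ on $Z$,
and the same argument applies to the dual bundle with the section $b$.
\end{proof}

\begin{Remark}
No inequalities between the $\vk_{\alpha,i}$ were needed. Up to sign, the sections
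$y_i^\alpha$ and $z^0_{i+1}$ of \cite[\S4]{line} are
$q_{i\to i+1}\prod_{\beta>\alpha}p_{\beta,i}$ and $p_{i\to i+1}$. Each is of the
form $\sigma_{\vk'}$, and is matched there with the class $r^{\vk'}$. So our
isomorphism is, up to sign, inverse to the map $\theta$ of \cite{line}.
\end{Remark}

\section{Convolution diagrams over slices}\label{sec:slice}

\subsection{Slices as spaces of matrices}
Consider a quiver of type $ADE$. Let $\sG$ be the simply connected group of this
type, with maximal torus $\mathsf T$ and maximal unipotent subgroups
$\mathsf U_\pm$. Let $\Gr$ be the affine Grassmannian of its adjoint group. Number
the framing summands of $\bN$ by $e=1,\dots,N$, and let $i_e$ be the vertex of the
$e$-th one. In terms of fundamental coweights and simple coroots, put
\[
 \lambda=\sum_e\omega_{i_e},\qquad\alpha=\sum_i(\dim V_i)\,\alpha_i,\qquad
 \mu=\lambda-\alpha.
\]
We write $\lambda^*=-w_0\lambda$, and $|\alpha|$ for the height of $\alpha$.

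Let $\sV_i$ be the $i$-th fundamental representation of $\sG$. It has a highest
vector $v_i$ and a contravariant form with $(v_i,v_i)=1$. Let $t_j$ be the lift of
$z^{-\omega_j}$ to an operator on $\bigoplus_i\sV_i((z))$ that fixes every $v_i$,
and put $t=t_{i_1}\cdots t_{i_N}$. Each $t_j$ is polynomial in $z$, and $t_i(0)$
acts on $\sV_i$ as the projection onto $\CC v_i$. By \cite[\S2(xi)]{slices},
after conjugation by $w_0$, the generalized slice is
\[
 \oW=\oW^{\lambda^*}_{\mu^*}=\overline{\sG[z]\,t\,\sG[z]}\ \cap\
 \mathsf U_-[[z^{-1}]]_1\;tz^\alpha\,\mathsf T[[z^{-1}]]_1\;
 \mathsf U_+[[z^{-1}]]_1.
\]
Here the subscript $1$ prescribes the value $1$ at $z=\infty$. The bundle attached
to $g\in\oW$ is $g\sG_\cO\in\oGr^{\lambda^*}$, and its Borel structure is given by
the vectors $gv_i$. Let $f_i$ be the $i$-th lowering operator. Under the
isomorphism $\oW\cong\cM_C$ of \cite[Th.~3.10]{slices},
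\begin{equation}\label{eq:coordinates}
 F_i(z):=(v_i,g(z)v_i)=\prod_k(z-w_{i,k}),\qquad
 (f_iv_i,g(w_{i,k})v_i)=\pm\,r^{(\varepsilon_{i,k},0)}.
\end{equation}
Transposition $g\mapsto g^\top$ with respect to the contravariant forms is an
automorphism of $\oW$ which preserves every $F_i$.

Let $\tGr=\oGr^{\omega^*_{i_1}}\tilde\times\cdots\tilde\times\,
\oGr^{\omega^*_{i_N}}$. The convolution diagram over the slice is
\[
 X=\widetilde{\mathcal W}{}^{\underline\lambda^*}_{\mu^*}
  =\oW\times_{\oGr^{\lambda^*}}\tGr.
\]
Its points are the factorizations $g=g_1\cdots g_N$ of elements of $\oW$, with
$g_e\in\overline{\sG_\cO t_{i_e}\sG_\cO}$, modulo $\sG_\cO^{N-1}$. Recall that
affine Schubert varieties are normal and Cohen--Macaulay, with boundary of
codimension at least two. Recall also that $\tGr\to\oGr^{\lambda^*}$ is projective,
is an isomorphism over the open orbit, and has fibers of dimension at most
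$|\lambda-\nu|$ over $\Gr^{\nu^*}$ \cite{MV,Zhu}.

\begin{Lemma}\label{lem:admissible}
The morphism $\pi\colon X\to\oW$ is admissible.
\end{Lemma}

\begin{proof}
We use the dimension count applied to $\oW$ in \cite[\S2]{slices}. For dominant
$\nu\le\lambda$, let $X^\nu$ be the preimage of $\Gr^{\nu^*}$. It is empty unless
$\nu\ge\mu$. It then lies over $\oW^{\nu^*}_{\mu^*}$, which is irreducible of
dimension $2|\nu-\mu|$. Hence
\begin{equation}\label{eq:dim}
 \dim X^\nu\le2|\nu-\mu|+|\lambda-\nu|=2|\alpha|-|\lambda-\nu|.
\end{equation}
By the definition of slices \cite[\S2(ii)]{slices},
$X=\tGr\times_{{}'\mathrm{Bun}_\sG}\mathrm{Bun}_{\mathsf B}^{-\mu}$. Both stacks
are smooth, and the expected dimension of this fiber product is $2|\alpha|$. So
every component of $X$ has dimension at least $2|\alpha|$, and equality implies
that $X$ is Cohen--Macaulay, as $\tGr$ is. By \eqref{eq:dim}, equality holds and
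$X^\lambda$ is dense. Since $X^\lambda$ is isomorphic to an open subset of $\oW$,
the scheme $X$ is integral and $\pi$ is birational.

A prime divisor that meets $X^\lambda$ has image of codimension at most one,
because $\varpi$ is flat. By \eqref{eq:dim}, any other prime divisor dominates
$\oW^{\nu^*}_{\mu^*}$ for some $\nu=\lambda-\alpha_i$. The polynomials
\eqref{eq:coordinates} of that smaller slice are $F_i/z$ and the $F_j$ with
$j\ne i$. By (R1), it therefore maps onto the divisor $F_i(0)=0$.
\end{proof}

\subsection{Sections of the determinant bundles}
Let $\cL$ be the determinant line bundle on $\Gr$, that is, the ample generator on
each component. Let $\mathrm{pr}_e\colon X\to\Gr$ send a point to
$g_1\cdots g_e\sG_\cO$, and put
$\cD_e=\mathrm{pr}_e^*\cL\otimes\mathrm{pr}_{e-1}^*\cL^{-1}$. We use two standard
properties of $\cL$; see \cite{Zhu}. First, $\cL$ is multiplicative under
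convolution, so $\cD_e$ is induced by the $\sG_\cO$-equivariant bundle $\cL$ on the
$e$-th factor of $\tGr$. Second, on the orbit $\sG_\cO t_i\sG_\cO/\sG_\cO$, the
bundle $\cL$ is the pullback of $\cO_{\mathbb P(\sV_i)}(1)$ under the projection to
the partial flag variety $\sG\cdot[v_i]\subset\mathbb P(\sV_i)$.

On this orbit $g(0)|_{\sV_i}$ has rank one, and the projection sends $g$ to its
image. Hence $g(0)|_{\sV_i}$ factors equivariantly as
\[
  \sV_i\xrightarrow{\ \zeta(g)\ }\cL_g^{-1}\xrightarrow{\ \eta(g)\ }\sV_i.
\]
By normality, these maps of vector bundles extend to $\oGr^{\omega_i^*}$. For
$i=i_e$ define
\begin{align*}
 p_e&=(-1)^{\dim V_i}\,\zeta(g_e)\,g_{e+1}(0)\cdots g_N(0)\,v_i
   \ \in\Gamma(X,\cD_e^{-1}),\\
 q_e&=\bigl(v_i,\;g_1(0)\cdots g_{e-1}(0)\,\eta(g_e)\bigr)\ \in\Gamma(X,\cD_e).
\end{align*}
Then $p_eq_e=(-1)^{\dim V_i}F_i(0)=\eu_e$. Moreover, at any point,
\begin{equation}\label{eq:vanish}
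 p_e=0\ \Longrightarrow\ (g_e\cdots g_N)(0)\,v_i=0,\qquad
 q_e=0\ \Longrightarrow\ (g_1\cdots g_e)^\top(0)\,v_i=0.
\end{equation}

\subsection{The isomorphism}
A coweight $\vk=(k_1,\dots,k_N)$ of the framing torus has weights $m_e=-k_e$ on
the framing summands, and $0$ on the arrows. So \eqref{eq:sigma} defines a section
$\sigma_\vk$ of $\cD^\vk=\bigotimes_e\cD_e^{k_e}$.

\begin{Theorem}\label{thm:slice}
Suppose that $k_e\ge k_{e'}$ whenever $e<e'$ and $i_e=i_{e'}$. Then
$fr^\vk\mapsto f\sigma_\vk$ is an isomorphism of $\cA$-modules
\[
 M_\vk\longrightarrow
 \Gamma\bigl(\widetilde{\mathcal W}{}^{\underline\lambda^*}_{\mu^*},\cD^\vk\bigr).
\]
These isomorphisms are compatible with products.
\end{Theorem}

\begin{proof}
We verify \eqref{eq:gen}. If $\fp$ contains no weight of a framing summand, then
$\fp$ is unflavored and $\sigma_\vk\sim1$. So let $\fp=(w)$ with $w=w_{i,k}$, where
$E_\fp=\{e\mid i_e=i\}$ has $d\ge1$ elements. We apply Lemma~\ref{lem:monomial} on
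$X_\fp$.

Suppose that $p_e=q_{e'}=0$ at a point, with $e,e'\in E_\fp$ and $e'<e$. We have
\[
 F_i(z)=\bigl((g_1\cdots g_{e'})^\top v_i,\;
   g_{e'+1}\cdots g_{e-1}\,(g_e\cdots g_N)v_i\bigr).
\]
By \eqref{eq:vanish}, both arguments vanish at $z=0$, so $z^2$ divides $F_i$. This
is impossible, since the roots of $F_i$ are distinct on $X_\fp$. Thus
$p_e=q_{e'}=0$ implies $e\le e'$, and so $m_e\le m_{e'}$. This is
\eqref{eq:order}.

The first two conditions of \eqref{eq:three} follow from $p_eq_e=\eu_e$. For the
third, put $u=u_{i,k}$. By Lemma~\ref{lem:local}(a), the other $u_{j,l}$ are units
of $\cA_\fp$, and
\[
 \cA_\fp=R[u,u']/(uu'-w^d),\qquad R=S_\fp[u_{j,l}^{\pm1}\mid(j,l)\ne(i,k)].
\]
Hence $\operatorname{div}w=H_0+H_1$ and $\operatorname{div}u=dH_0$ for two prime
divisors $H_0,H_1$ of $\Spec\cA_\fp$. Put $p=p_1\cdots p_N$ and
$q=q_1\cdots q_N$. The factors with $e\notin E_\fp$ are invertible, so we must
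show that $p\sim u$.

The bundle $\bigotimes_e\cD_e=\mathrm{pr}_N^*\cL$ is pulled back from the normal
variety $\oW$. So $p$ and $q$ descend to $\oW$, and $pq\sim w^d$ on
$\Spec\cA_\fp$. At the generic point of $H_1$ we have $u\ne0$, and hence
$g(0)v_i\ne0$ by \eqref{eq:coordinates}. By \eqref{eq:vanish}, $p$ does not vanish
identically on $H_1$, and $q$ does not vanish identically on its transpose
$H_1^\top\in\{H_0,H_1\}$. Since $pq$ vanishes on $H_1$, we must have
$H_1^\top=H_0$. Therefore $\operatorname{div}p=dH_0=\operatorname{div}u$, and
$p\sim u$ because $\cA_\fp$ is normal.

The theorem now follows from Lemma~\ref{lem:admissible} and
Proposition~\ref{prop:criterion}.
\end{proof}

\begin{Remark}
If $k_1>\dots>k_N$, then $\cD^\vk$ is $\pi$-ample, so $\cM_C^\vk\cong X$ by
Remark~\ref{rem:proj}. For $\vk=(1,\dots,1,0,\dots,0)$ with $e$ ones, we have
$\sigma_\vk=q_1\cdots q_e$. This is the pullback under $\mathrm{pr}_e$ of a nonzero
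$\mathsf U_-[[z]]$-invariant section of $\cL$ on a Schubert variety. As that group
has a dense orbit, it is the section $z^\vk$ of \cite[\S5]{line} up to a scalar.
So, up to scalars, our isomorphisms are inverse to the maps $\theta_\vk$
constructed there.
\end{Remark}

\end{document}
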